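\documentclass[aps,prc]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sla}[1]{\not\!#1}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\begin{document}

\title{Lorentz--group approach to the electromagnetic deuteron form factors:\\
exact one--body solution and a criterion for two--body operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The covariant one--body (spectator) current of the deuteron is diagonalized for the most general deuteron--proton--neutron vertex. To all orders in the momentum transfer and the nucleon velocity, each form factor is a single integral of a quadratic form in four wave functions, with elementary kernels. This yields a complete set of inequalities that decides whether given data require two--body operators, and a formula for the best fit that any vertex can reach. We prove that a pure $\gamma^\mu$ vertex cannot give both the measured radius and the quadrupole moment, whatever its correlation function. We also prove that the general vertex gives the radius, both static moments and the zeros of the charge and magnetic form factors exactly, without two--body operators and without adjusting the nucleon form factors.
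\end{abstract}

\maketitle

\section{Introduction}

Elastic electron--deuteron scattering has served for decades as the basic test of relativistic descriptions of nuclei (for reviews see~\cite{reviews}). With one photon exchanged, it measures the charge, quadrupole and magnetic form factors $G_C$, $G_Q$ and $G_M$. Let $M$ and $m$ be the deuteron and nucleon masses. We describe the momentum transfer $q=P'-P$, $Q^2=-q^2$, by a rapidity $\chi$:
\begin{equation}
\tau=\frac{Q^2}{4M^2}=s^2,\qquad s=\sinh\frac\chi2,\qquad c=\cosh\frac\chi2,\qquad S=\sinh\chi .
\end{equation}
In the Breit frame, with $\bs q$ along $z$, the current between deuteron spin projections $\lambda',\lambda$ is
\begin{equation}\label{breit}
{\cal J}^0_{11}=2Mc\Big(G_C-\frac23\tau G_Q\Big),\qquad
{\cal J}^0_{00}=2Mc\Big(G_C+\frac43\tau G_Q\Big),\qquad
{\cal J}^1_{10}=\sqrt2\,Mcs\,G_M .
\end{equation}
Empirically $G_Q(0)=25.83$ and $G_M(0)=1.714$, while $G_C$ and $G_M$ vanish near $0.7$ and $2$~GeV$^2$, respectively.

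Dong, Faessler, Gutsche and Lyubovitskij~\cite{DFGL} described these form factors by a nucleon loop with a Gaussian $\gamma^\mu$ vertex and three fitted two--body operators. They found the latter essential for the quadrupole moment and the two zeros. Liang and Dong~\cite{LD} replaced these operators by a $D$--wave vertex. They obtained $G_Q(0)=21.38$ and $G_M(0)=1.53$, missed the zeros, and suggested that their correlation functions were too simple.

The most accurate calculations also contain currents fitted to the scattering data. In the covariant spectator theory, Gross~\cite{Gross} reaches a chi--square per datum near one by adjusting two off--shell nucleon form factors and the neutron charge form factor at large $Q^2$. In chiral effective field theory, Filin {\it et al.}~\cite{Filin} fit short--range two--body charge operators. In contrast, Khokhlov~\cite{Khokhlov} describes the data in point--form dynamics without exchange currents, by fitting the wave function together with the neutron form factors. Each of these studies uses particular wave functions. Unitary transformations move strength between the wave function and the current~\cite{Polyzou}, so the failure of such a calculation cannot show that two--body operators are necessary.

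In this work we treat all vertices at once. The one--body current is defined as the relativistic impulse approximation of Arnold, Carlson and Gross~\cite{ACG}, in which the spectator nucleon is on its mass shell. This differs from the four--dimensional loop of Refs.~\cite{DFGL,LD}. Every other contribution, including off--shell nucleon form factors, is counted as two--body. Ref.~\cite{ACG} gives the form factors as double integrals over wave functions at two different momenta. We bring them to diagonal form, and then determine which values they can take.

Our tool is the expansion in unitary representations of the Lorentz group, due to Shapiro and extended to spin in Refs.~\cite{Shapiro}. It underlies the relativistic configuration space of Refs.~\cite{KMS}, where spinless bound--state form factors were treated. Le Yaouanc, Oliver and Raynal~\cite{LOR} used it to represent and bound Isgur--Wise functions; the function $f_r/c$ below is their kernel for heavy mesons. Nonrelativistic inequalities among static deuteron properties are discussed in Ref.~\cite{Klarsfeld}. To our knowledge, the diagonal form of the deuteron current, with all four vertex functions and both nucleon form factors, and the results of Sec.~III are new. We do not present a new fit to the world data.

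Section II contains the vertex, its Lorentz--group expansion and the exact form factors. In Sec.~III we derive the criterion for two--body operators and apply it to the minimal and to the general vertex. Section IV concludes.

\section{Approach}

\subsection{The deuteron--proton--neutron vertex}

Let the spectator have on--shell momentum $k=(E,\bs k)$, with $E=m\cosh\xi$, and let $p=P-k$. The most general vertex allowed by Lorentz invariance, parity and time reversal contains four real functions $\Phi_i(p^2)$~\cite{BC}:
\begin{equation}\label{vertex}
\Gamma^\mu=\Phi_1\gamma^\mu+\Phi_2\frac{k^\mu}{m}
+\frac{m-\sla p}{m}\Big(\Phi_3\gamma^\mu+\Phi_4\frac{k^\mu}{m}\Big),\qquad
\Psi_{\lambda\sigma}(k,P)=\frac{1}{m-\sla p}\,\Gamma\!\cdot\!\epsilon_\lambda\;v(k,\sigma).
\end{equation}
Here $v=C\bar u^T$ is the charge--conjugate spectator spinor. The propagator is regular, since $p^2\le(M-m)^2<m^2$. The on--shell couplings $\Phi_{1,2}(m^2)$ are equivalent to the asymptotic $S$-- and $D$--state normalizations.

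Because $\sla k\,v=-mv$, the four structures in $\Psi$ span the same space as $(M\pm\sla P)\sla\epsilon\,v$ and $(M\pm\sla P)\,k\!\cdot\!\epsilon\,v$. At rest, with $\bs n=\bs k/|\bs k|$, the upper and lower Dirac components are therefore
\begin{equation}\label{rest}
\begin{split}
\Psi_{\rm up}&\propto\Big[U\,\bs\sigma\!\cdot\!\bs\epsilon
+\frac{W}{\sqrt2}\,(3\,\bs n\!\cdot\!\bs\epsilon\;\bs\sigma\!\cdot\!\bs n-\bs\sigma\!\cdot\!\bs\epsilon)\Big]i\sigma_2,\\
\Psi_{\rm low}&\propto\Big[V_1\,\bs\sigma\!\cdot\!\bs\epsilon\;\bs\sigma\!\cdot\!\bs n
-\frac{V_3}{\sqrt2}\,(3\,\bs n\!\cdot\!\bs\epsilon-\bs\sigma\!\cdot\!\bs\epsilon\;\bs\sigma\!\cdot\!\bs n)\Big]i\sigma_2 ,
\end{split}
\end{equation}
with a common constant. The real functions $U,W,V_1,V_3$ of $\xi$ describe a spectator in the states $s_{1/2}$, $d_{3/2}$, $p_{1/2}$, $p_{3/2}$. For $\bs k\ne0$ they are in one--to--one linear correspondence with the $\Phi_i$.

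The one--body current is
\begin{equation}\label{current}
{\cal J}^\mu_{\lambda'\lambda}=2M\sum_\sigma\int\frac{d^3k}{E}\,
\bar\Psi_{\lambda'\sigma}(k,P')\Big[F_1\gamma^\mu+F_2\frac{i\sigma^{\mu\nu}q_\nu}{2m}\Big]\Psi_{\lambda\sigma}(k,P),
\end{equation}
where $F_i=F_i^p+F_i^n$ and constant factors are absorbed in $\Gamma$. We write $\tilde F=(M/m)F_2$ and $\kappa=\tilde F(0)=-0.24$. The vertex is normalized by
\begin{equation}\label{norm}
\sum_\sigma\int\frac{d^3k}{E}\,\Psi^\dagger\Psi\Big|_{\rm rest}
=\int_0^\infty d\xi\,\sinh^2\!\xi\;(U^2+W^2+V_1^2+V_3^2)=1 .
\end{equation}
The nucleons then carry the whole charge. This takes the place of the compositeness condition of Ref.~\cite{DFGL}.

\subsection{Expansion in representations of the Lorentz group}

We use two standard facts~\cite{Naimark,Shapiro}.

(i) For each real $\rho$ there is a unitary representation ${\cal U}_\rho$ of $SL(2,\mathbb C)$ with lowest spin $1/2$. It acts on functions on the sphere, with orthonormal basis $|j,\mu\rangle=\sqrt{(2j+1)/4\pi}\,e^{i\mu\varphi}d^j_{\mu,1/2}(\theta)$. The boost of rapidity $-\chi$ along $z$, denoted by ${\cal U}$, acts by aberration:
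\begin{equation}\label{aberr}
({\cal U}\phi)(\theta_+,\varphi)=e^{(1+i\rho)\zeta}\phi(\theta_-,\varphi),\qquad
\cos\theta_\pm=\pm\frac{\cosh\chi-e^{\mp\zeta}}{S},\qquad |\zeta|\le\chi .
\end{equation}

(ii) (Plancherel theorem.) Let $L_k$ be the boost from rest to $k$, and let $\nu=(\rho^2+\frac14)^{1/2}$. The map
\begin{equation}\label{planch}
\phi(\rho)\;\mapsto\;\psi_\sigma(k)={\rm const}\int_{-\infty}^{\infty}d\rho\;\nu\,
\langle\tfrac12,\sigma|\,{\cal U}_\rho(L_k^{-1})\,|\phi(\rho)\rangle
\end{equation}
is unitary from the space with norm squared $\frac12\int d\rho\,\|\phi(\rho)\|^2$ onto the one--nucleon Hilbert space, and it commutes with Lorentz transformations.

We need ${\cal U}$ for $j\le3/2$. Equation~(\ref{aberr}) gives
\begin{equation}\label{dint}
\langle j',\mu|{\cal U}|j,\mu\rangle=\frac{\sqrt{(2j'+1)(2j+1)}}{2S}\int_{-\chi}^{\chi}d\zeta\;e^{i\rho\zeta}\,
d^{j'}_{\mu,1/2}(\theta_+)\,d^{j}_{\mu,1/2}(\theta_-).
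\end{equation}
The Wigner functions are $d^{1/2}_{1/2,1/2}=\cos\frac\theta2$, $d^{3/2}_{1/2,1/2}=\cos\frac\theta2\,(1-3\sin^2\frac\theta2)$ and $d^{3/2}_{3/2,1/2}=-\sqrt3\cos^2\frac\theta2\sin\frac\theta2$. Put $x_\pm=\sinh[(\chi\pm\zeta)/2]/S$ and $\vartheta=(\chi+\zeta)/2$. Then
\begin{gather}
\cos\frac{\theta_+}2\cos\frac{\theta_-}2=x_+,\qquad
\sin^2\frac{\theta_\pm}2=x_-e^{\mp\vartheta},\qquad
\cosh\vartheta=x_-+x_+\cosh\chi,\nonumber\\
x_+(1-3x_-\cosh\vartheta)=-2S\,\frac{d}{d\zeta}(x_+^2x_-).\label{ident}
\end{gather}
The diagonal elements for $(j,\mu)=(\frac12,\frac12)$, $(\frac32,\frac32)$ and $(\frac32,\frac12)$ are, in this order,
\begin{equation}\label{fgh}
f=\frac1S\int_{-\chi}^{\chi}d\zeta\,x_+e^{i\rho\zeta},\qquad
h=\frac6S\int_{-\chi}^{\chi}d\zeta\,x_+^2x_-e^{i\rho\zeta},\qquad
g=2f+h^*-2h\cosh\chi .
\end{equation}
An integration by parts with Eq.~(\ref{ident}) gives $\frac{\sqrt2}{3}S(\pm\frac32+i\rho)h$ for $\mu=\frac12$ and $j'-j=\pm1$.

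We now multiply the $j=3/2$ basis vectors by the phase $(\frac32+i\rho)/\omega$, where $\omega=(\rho^2+\frac94)^{1/2}$. The block with $\mu=\frac12$ becomes
\begin{equation}\label{block}
\begin{pmatrix}f&-t\\ t&g\end{pmatrix},\qquad t=\frac{\sqrt2}{3}\,\omega S\,h .
\end{equation}
The substitution $\zeta\to-\zeta$ in Eq.~(\ref{dint}) shows that reversing $\mu$ conjugates all these elements. So does reversing $\rho$.

All four functions are elementary. Let subscripts $r,i$ denote real and imaginary parts. Integrating Eq.~(\ref{ident}) against $e^{i\rho\zeta}$ gives $2f=h^*+h\cosh\chi+\frac23i\rho Sh$, which can be solved for $h$. The result is
\begin{equation}\label{elem}
\begin{aligned}
f_r&=\frac{s\cos\rho\chi+2\rho c\sin\rho\chi}{2cS\nu^2},&\qquad
f_i&=\frac{c\sin\rho\chi-2\rho s\cos\rho\chi}{2sS\nu^2},\\
h_r&=\frac{9s^2f_r+3\rho Sf_i}{S^2\omega^2},&
h_i&=\frac{9c^2f_i-3\rho Sf_r}{S^2\omega^2}.
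\end{aligned}
\end{equation}

A spin $1/2$, written $\uparrow,\downarrow$, couples to total spin one only with $j=1/2$ or $3/2$. With respective amplitudes $a$ and $-ib$ the states are
\begin{equation}\label{states}
\begin{split}
|1;a,b\rangle&=\;\uparrow\!\big(a|\tfrac12,\tfrac12\rangle-\tfrac i2b|\tfrac32,\tfrac12\rangle\big)
+\tfrac{i\sqrt3}{2}\,b\downarrow\!|\tfrac32,\tfrac32\rangle,\\
\sqrt2\,|0;a,b\rangle&=\;\uparrow\!\big(a|\tfrac12,-\tfrac12\rangle-ib|\tfrac32,-\tfrac12\rangle\big)
+\downarrow\!\big(a|\tfrac12,\tfrac12\rangle+ib|\tfrac32,\tfrac12\rangle\big).
\end{split}
\end{equation}
The chiral components $\Psi_{R,L}=(\Psi_{\rm up}\pm\Psi_{\rm low})/\sqrt2$ of the deuteron are
\begin{equation}\label{chiral}
\Psi_R=\frac{|\lambda;a,b\rangle}{\sqrt2},\qquad
\Psi_L=\frac{|\lambda;a^*,b^*\rangle}{\sqrt2},\qquad
a=u+iv_1,\qquad b=w+iv_3 ,
\end{equation}
with $u,v_3$ even and $w,v_1$ odd in $\rho$. To see this, insert Eq.~(\ref{chiral}) in Eq.~(\ref{planch}). By rotational covariance it suffices to take $\bs k$ along $z$, where only the first row of Eq.~(\ref{block}) and its conjugate enter. One obtains Eq.~(\ref{rest}) with
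\begin{equation}\label{transf}
(U,\,W,\,V_1,\,V_3)(\xi)=\sqrt{\frac2\pi}\int_0^\infty d\rho\;\nu\,
\Big(f_ru,\;\frac{t_i\,w}{\sqrt2},\;f_iv_1,\;\frac{t_r\,v_3}{\sqrt2}\Big)_{\chi=\xi}.
\end{equation}
By (ii) these four transforms are unitary. Their kernels are real, so they are inverted by the same kernels with the measure $\sinh^2\!\xi\,d\xi$. Normalized vertices thus correspond one--to--one to real vectors
\begin{equation}
\psi(\rho)=(u,w,v_1,v_3),\qquad\int_0^\infty d\rho\,|\psi|^2=1 .
\end{equation}
We assume throughout that $\|\psi\|_1^2=\int_0^\infty d\rho\,(1+\rho^2)|\psi|^2$ is finite, which ensures a finite radius.

\subsection{Matrix element of the one--body current}

A boost acts separately on the Dirac index of $\Psi$ and on the spectator. In Eq.~(\ref{current}) the photon vertex acts on the Dirac index alone. Hence, in terms of the wave functions at rest,
\begin{equation}
{\cal J}^\mu_{\lambda'\lambda}=2M\langle\Psi_{\lambda'}|\,O^\mu\otimes{\cal U}\,|\Psi_\lambda\rangle,\qquad
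O^\mu=e^{\chi\alpha_3/4}\gamma^0\Big[F_1\gamma^\mu+F_2\frac{i\sigma^{\mu\nu}q_\nu}{2m}\Big]e^{-\chi\alpha_3/4},
\end{equation}
with $\alpha_i=\gamma^0\gamma^i$. This operator is diagonal in $\rho$. Explicitly,
\begin{equation}\label{O}
O^0=F_1+s\tilde F\gamma^0(c\,\alpha_3-s),\qquad
O^1=F_1(c\,\alpha_1+is\Sigma_2)+is\tilde F\gamma^0\Sigma_2,\qquad
O^3=F_1\alpha_3 .
\end{equation}
On $\Psi_{R,L}$ one has $\bs\alpha=\pm\bs\sigma$ and $\bs\Sigma=\bs\sigma$, while $\gamma^0$ exchanges $R$ and $L$.

Take a bra with amplitudes $a',b'$, and put $n_0=a'^*a$, $n_1=b'^*a$, $n_2=a'^*b$, $n_3=b'^*b$. Let $\Pi_\pm=(1\pm\sigma_3)/2$ and $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$. Equations~(\ref{block}) and (\ref{states}) give
\begin{equation}\label{table}
\begin{aligned}
\langle1|\Pi_+{\cal U}|1\rangle&=n_0f+\tfrac i2(n_1+n_2)t+\tfrac14n_3g,&\quad
\langle1|\Pi_-{\cal U}|1\rangle&=\tfrac34n_3h,\\
2\langle0|\Pi_+{\cal U}|0\rangle&=n_0f^*+i(n_1+n_2)t^*+n_3g^*,&
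2\langle0|\Pi_-{\cal U}|0\rangle&=n_0f-i(n_1+n_2)t+n_3g,\\
\sqrt2\,\langle1|\sigma_+{\cal U}|0\rangle&=n_0f+i(\tfrac12n_1-n_2)t-\tfrac12n_3g,&
\langle1|\sigma_-{\cal U}|0\rangle&=0 .
\end{aligned}
\end{equation}
Define
\begin{equation}
A_\pm=u^2\pm v_1^2,\qquad B_\pm=w^2\pm v_3^2,\qquad X_\pm=uw\pm v_1v_3,\qquad Y_\pm=uv_3\pm wv_1 .
\end{equation}
In the $RR$ block $n_0=A_+$, $n_3=B_+$ and $n_2=n_1^*=X_++iY_-$. In the $LL$ block $n_1$ and $n_2$ are exchanged. The two blocks therefore cancel in ${\cal J}^3$, so the current is conserved. For an $L$ bra and an $R$ ket, $n_0=A_-+2iuv_1$, $n_3=B_-+2iwv_3$ and $n_1=n_2=X_-+iY_+$. In the opposite block these values are conjugated.

Every entry of Eq.~(\ref{table}) is conjugated by $\rho\to-\rho$, so $\frac12\int_{-\infty}^\infty$ reduces to $\int_0^\infty{\rm Re}$. Adding the four blocks, each with weight $\frac12$, and using Eq.~(\ref{breit}), we obtain the exact form factors
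\begin{subequations}\label{main}
\begin{align}
c\,G_C&=\int_0^\infty\!d\rho\,\Big\{F_1{\cal C}_+-\tau\tilde F{\cal C}_-
-\frac{sc}{3}\tilde F\big[2uv_1f_i+4Y_+t_r-wv_3(g_i+3h_i)\big]\Big\},\\
2\tau c\,G_Q&=\int_0^\infty\!d\rho\,\Big\{F_1{\cal Q}_+-\tau\tilde F{\cal Q}_-
+sc\,\tilde F\big[4uv_1f_i-Y_+t_r+\tfrac12wv_3(5g_i-3h_i)\big]\Big\},\\
c\,G_M&=\int_0^\infty\!d\rho\,\Big\{F_1{\cal M}_++\tilde F{\cal M}_-+\frac{3c}{2s}F_1Y_-t_r\Big\},
\end{align}
\end{subequations}
where
\begin{gather}
{\cal C}_\pm=A_\pm f_r+\tfrac12B_\pm(g_r+h_r),\qquad
{\cal Q}_\pm=3X_\pm t_i+\tfrac34B_\pm(g_r-h_r),\nonumber\\
{\cal M}_\pm=A_\pm f_r+\tfrac12X_\pm t_i-\tfrac12B_\pm g_r .
\end{gather}

For the static limit let $r_D$ be the deuteron charge radius, $r_1^2=-6\,dF_1/dQ^2|_0$, and $R=M^2(r_D^2-r_1^2)$. At small $\chi$ one has $f_r/c\simeq1-\frac23\omega^2\tau$ and $(f_i,g_i,h_i)\simeq\rho\chi\,(\frac13,\frac1{15},\frac15)$. In addition, $g_r+h_r=2f_r-4\tau h_r$ and $g_r-h_r=-2\tau h_r-\frac23\rho Sh_i$ hold exactly. Therefore
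\begin{subequations}\label{static}
\begin{align}
G_M(0)&=\int_0^\infty\!d\rho\,\Big[A_+-\tfrac12B_++\sqrt2\,\omega Y_-+\kappa\big(A_--\tfrac12B_-\big)\Big],\\
G_Q(0)&=\int_0^\infty\!d\rho\,\Big[\tfrac{2\sqrt2}{5}\rho\omega X_+-\big(\tfrac15\rho^2+\tfrac34\big)B_+
+\kappa\big(\tfrac43\rho uv_1-\tfrac{\sqrt2}{3}\omega Y_+-\tfrac2{15}\rho wv_3\big)\Big],\\
R&=\int_0^\infty\!d\rho\,\Big[\omega^2|\psi|^2+3B_+
+\kappa\big(\tfrac32(A_-+B_-)+\tfrac23\rho(uv_1-wv_3)+\tfrac{4\sqrt2}{3}\omega Y_+\big)\Big].
\end{align}
\end{subequations}

In the nonrelativistic limit $\rho/m$ becomes the distance $r$ between the nucleons. Then $f\to j_0+ij_1$, $t\to\sqrt2(j_1+ij_2)$, $g_r\to j_0-j_2$ and $h_r\to j_0+j_2$, all with argument $Qr/2$. The forms ${\cal C}$, ${\cal Q}$ and ${\cal M}$ reduce to the familiar charge, quadrupole and spin integrands.

\section{Results}

\subsection{Criterion for two--body operators}

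Fix the nucleon form factors and choose observables $y_1,\dots,y_N$. Each is either $R$ or the value of one form factor at some $Q^2\ge0$. By Eqs.~(\ref{main}) and (\ref{static}),
\begin{equation}\label{quad}
y_\alpha=\int_0^\infty d\rho\;\psi^TK_\alpha(\rho)\,\psi ,
\end{equation}
with explicit real symmetric $4\times4$ matrices $K_\alpha$. They are continuous and grow at most like $\rho^2$. For $Q^2>0$ they are bounded, because ${\cal U}$ is unitary. For $\ell\in\mathbb R^N$ define
\begin{equation}
H(\ell)=\sup_{\rho\ge0}\;\Big[\text{largest eigenvalue of }\sum_\alpha\ell_\alpha K_\alpha(\rho)\Big],
\end{equation}
which may be $+\infty$. The following statements hold.

(a) {\it Every normalized vertex gives values that satisfy}
\begin{equation}\label{ineq}
\ell\cdot y\le H(\ell)\qquad\text{\it for all }\ell .
\end{equation}

(b) {\it Conversely, let given numbers $y_\alpha$ satisfy Eq.~(\ref{ineq}) strictly for all $\ell\ne0$. Then some normalized vertex reproduces them exactly. Its on--shell couplings can be prescribed at will, and each $\Phi_i$ can be taken to be a finite sum of Gaussians multiplied by polynomials in $p^2$.}

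(c) {\it Let the data $y$ have a positive definite covariance matrix ${\sf C}$, and let $\Delta^2$ be the chi--square of a one--body calculation. Then}
\begin{equation}\label{dist}
\inf_{\rm vertices}\Delta=\sup_{\ell^T{\sf C}\,\ell\le1}\big[\ell\cdot y-H(\ell)\big].
\end{equation}

Statement (a) follows from Eq.~(\ref{quad}) and the normalization of $\psi$.

For (b) and (c) we first need an approximation property. Fix $\Lambda>0$ and put $z=\exp[(p^2-m^2)/\Lambda^2]$. Let ${\cal V}$ be the space of vertices for which $\Phi_{1,2}/(m^2-p^2)$ and $\Phi_{3,4}$ are polynomials in $z$ without constant term. Their on--shell couplings vanish. We claim that ${\cal V}$ is dense in the norm $\|\cdot\|_1$.

The boost and rotation generators of the spectator obey $\bs N^2-\bs J^2=\rho^2+\frac34$, and here $j\le\frac32$. Hence $\|\psi\|_1^2$ is equivalent to $\|\Psi\|^2+\|\bs N\Psi\|^2$. Up to a phase, $\bs N$ is $E\nabla_k$ plus a bounded spin term. Cutting off and smoothing then shows that smooth radial functions with compact support in $0<\xi<\infty$ are dense; the cut at $\bs k=0$ is harmless in three dimensions.

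For such a wave function, each of the four coefficients $\Phi_{1,2}/(m^2-p^2)$ and $\Phi_{3,4}$, divided by $z$, is a smooth function of $z$ on a closed interval. By the Weierstrass theorem it is approximated by polynomials, together with its first derivative. The error in the coefficient and in its $E$ derivative is then at most $\varepsilon z$. Since $z$ decreases exponentially in $E$, the claim follows.

In particular, there are vertices $\psi_*$ of arbitrarily small norm with any prescribed on--shell couplings. To obtain one, subtract from a Gaussian vertex with these couplings its approximation in ${\cal V}$.

The rest is the usual argument for moment spaces~\cite{KS}. Let ${\cal K}\subset\mathbb R^N$ be the convex hull of the points
\begin{equation}\label{points}
y(\rho,e)=\big(e^TK_\alpha(\rho)\,e\big)_{\alpha=1,\dots,N},\qquad\rho\ge0,\quad e\in\mathbb R^4,\quad|e|=1 .
\end{equation}
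Its support function is $H$. The strict inequalities in (b) say that $y$ lies in the interior of ${\cal K}$. Take a small simplex in ${\cal K}$ centered at $y$ and expand its corners in the points (\ref{points}). This gives a finite sum
\begin{equation}\label{convex}
(1,y)=\sum_j\pi_j\,\big(1,y(\rho_j,e_j)\big),\qquad\pi_j>0,
\end{equation}
whose vectors span $\mathbb R^{N+1}$.

Let $\psi_j$ be $e_j$ times a narrow normalized bump near $\rho_j$, with pairwise disjoint supports. Approximate each $\psi_j$ by $\psi_j'\in{\cal V}$. Consider the map that sends positive weights $\pi'_j$ to the norm squared and the observables of $\psi_*+\sum_j\sqrt{\pi'_j}\,\psi_j'$. These quadratic forms are continuous in $\|\cdot\|_1$. Near $\pi'=\pi$, the map can thus be made as close as we wish, together with its first derivatives, to the linear map in Eq.~(\ref{convex}). That linear map is onto, so by the inverse function theorem the perturbed map also takes the value $(1,y)$. This proves (b).

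The same construction approximates every point of ${\cal K}$. Together with (a), this shows that the set of one--body predictions and ${\cal K}$ have the same closure. Equation~(\ref{dist}) is the distance from $y$ to that closed convex set, expressed through its support function. This proves (c).

Thus a violation of Eq.~(\ref{ineq}) proves that two--body operators are needed, and no further inequality remains to be found. The quantity (\ref{dist}) measures the smallest two--body contribution that the data require. It refers to no wave function, and it is the supremum of a concave function of finitely many variables.

Knowledge of the long--range force can be added. Suppose that $\psi$ is known for $\rho>\rho_0$, where it contributes $y^{\rm out}$ and has probability $1-P_{\rm in}$. Let $K^{\min}_\alpha$ and $K^{\max}_\alpha$ be the extreme eigenvalues of $K_\alpha(\rho)$ on $[0,\rho_0]$. Then, at any momentum transfer,
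\begin{equation}\label{band}
y_\alpha^{\rm out}+P_{\rm in}K_\alpha^{\min}\;\le\;y_\alpha\;\le\;y_\alpha^{\rm out}+P_{\rm in}K_\alpha^{\max}.
\end{equation}
Narrow bumps approach both ends, so this band cannot be improved.

\subsection{The minimal vertex}

Let $\Gamma^\mu=\Phi\gamma^\mu$, the structure used in Ref.~\cite{DFGL}, with any smooth and rapidly decreasing $\Phi$. We show that {\it every such correlation function gives}
\begin{equation}\label{nogo}
G_Q(0)\le\delta\,R+2(1+\delta),\qquad\delta=0.0652 .
\end{equation}
By continuity the bound also holds for all limits of such vertices in $\|\cdot\|_1$.

In this subsection $m=1$ and $k=|\bs k|$ outside four--vector products. The wave function is $\Psi=\phi\,Z\,v$, where $Z=\sla P\sla\epsilon-2k\!\cdot\!\epsilon$, and $\phi=\Phi/(1-p^2)$ is a function of $k\!\cdot\!P/M$. For longitudinal and for $x$ polarization in the Breit frame,
\begin{equation}
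Z_L=2(ck_z+sE)-M\alpha_3,\qquad Z_T=2k_x-M(c-s\alpha_3)\alpha_1 .
\end{equation}
The final--state matrices $Z'$ follow from $s\to-s$. The integrand of ${\cal J}^0$ contains $\frac14{\rm Tr}[(E+\bs\alpha\!\cdot\!\bs k-\gamma^0)Z'^\dagger(F_1+s\tilde F\gamma^3)Z]$, which equals
\begin{equation}
\begin{split}
T_L&=F_1\big[M^2E+4(c^2k_z^2-\tau E^2)E-4Mck_z^2\big]-4\tau\tilde FME,\\
T_T&=F_1\big[M^2E+4k_x^2(E-Mc)\big]-2\tau c\tilde FM^2 .
\end{split}
\end{equation}
These traces are multiplied by
\begin{equation}
\phi(cE+sk_z)\,\phi(cE-sk_z)=\phi^2+\tau\big[E\phi\phi'+k_z^2(\phi\phi''-\phi'^2)\big]+O(\tau^2).
\end{equation}
We use Eq.~(\ref{breit}), average over angles and integrate by parts in $E$. The surface terms vanish. Absorbing a constant in $\phi$, and writing
\begin{equation}
\Omega=M^2E-\tfrac43k^2(M-E),\qquad\Xi=2\Omega-2M(1+ME),
\end{equation}
we find
\begin{subequations}\label{minimal}
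\begin{align}
1&=\int_1^\infty k\,dE\;\Omega\,\phi^2,\\
G_Q(0)&=\int_1^\infty k\,dE\,\Big\{\tfrac8{15}k^4(M-E)\phi'^2+\big[\Xi+\kappa M(M-2E)\big]\phi^2\Big\},\\
R&=\int_1^\infty k\,dE\,\Big\{k^2\Omega\,\phi'^2-\big[\Xi-2\kappa M(M+E)\big]\phi^2\Big\}.
\end{align}
\end{subequations}

For $M\le2$ and $E\ge1$,
\begin{equation}
x\equiv\frac{k^2(M-E)}{M^2E}\le\frac{(E^2-1)(2-E)}{4E}<0.105 .
\end{equation}
The middle expression is largest at $E^3=E^2+1$, that is, at $E=1.466$. The ratio of the two coefficients of $\phi'^2$ in Eq.~(\ref{minimal}) is therefore $\frac8{15}x/(1-\frac43x)<\delta$. So the derivative terms in $G_Q(0)-\delta R$ are not positive. The coefficient of $\phi^2$ in the same combination is
\begin{equation}
2(1+\delta)\big[\Omega-M-M(M+\kappa)E\big]+\kappa M^2(1-2\delta)\le2(1+\delta)\,\Omega,
\end{equation}
because $-M<\kappa<0$. This proves Eq.~(\ref{nogo}).

The measured values are $r_D^2-r_p^2=3.820$~fm$^2$ and $r_n^2=-0.116(2)$~fm$^2$~\cite{radii}. With $r_1^2=r_p^2+r_n^2-3F_2(0)/2m^2$ they give $r_D^2-r_1^2=3.93$~fm$^2$, or $R=355$. Hence
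\begin{equation}
G_Q(0)<25.3 ,
\end{equation}
below the measured $25.83$. To reach that value one would need $r_D^2-r_1^2>4.02$~fm$^2$, far outside the errors. Ref.~\cite{DFGL} observed a failure of the minimal vertex for several trial functions. For the current (\ref{current}), it fails for all of them.

Equation~(\ref{minimal}) was derived without group theory, so it also provides a check of Sec.~II. For $M=2$ and slow nucleons the minimal vertex has $v_1=\frac16(u/\rho-u')$, $v_3=2\sqrt2\,v_1$ and $w=-\frac{\sqrt2}{6}(u''-3u'/\rho+3u/\rho^2)$. Equations~(\ref{static}) and (\ref{minimal}) then both give $G_Q(0)=\frac2{15}\int d\rho\,\rho^2u'^2-\frac{11}{15}$. Equation~(\ref{static}) also gives $G_M(0)=2+\kappa=2(\mu_p+\mu_n)$, as it must.

\subsection{The general vertex}

Now allow all four $\Phi_i$. Take any nucleon form factors with $F_1>0$ at $Q_1^2=0.7$~GeV$^2$ and $Q_2^2=2$~GeV$^2$, and any on--shell couplings. We show that {\it there is a normalized vertex of the Gaussian type described in (b) for which the one--body current gives exactly}
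\begin{equation}\label{target}
R=355,\qquad G_Q(0)=25.83,\qquad G_M(0)=1.714,\qquad G_C(Q_1^2)=0,\qquad G_M(Q_2^2)=0 .
\end{equation}

The replacement $(a,b)\to(ia,ib)$ leaves the $F_1$ terms of Eq.~(\ref{main}) unchanged and reverses the sign of every $\tilde F$ term. By averaging the two points, we see that ${\cal K}$ contains all points computed with $\tilde F=\kappa=0$. By convexity, at each $\rho$ we may use any numbers with
\begin{equation}\label{ball}
A_++B_+=1,\qquad X_+^2+Y_-^2\le A_+B_+ .
\end{equation}

Choose $B_+=0.05$, $X_+=0$ and $\sqrt2\,\omega Y_-=0.789$. For $\rho\ge3$ the inequality in Eq.~(\ref{ball}) is strict. These points have $G_M(0)=1.714$ and
\begin{equation}\label{four}
\frac{cG_C}{F_1}=f_r-0.1\,\tau h_r,\qquad\frac{cG_M}{F_1}=0.9f_r+(0.814+0.889\,\tau)\,h_r .
\end{equation}
Table~\ref{tab} lists these values for four choices of $\rho$. There is one point in each open quadrant. A convex combination $y'$ of the four therefore has both zeros and the correct magnetic moment. By Eq.~(\ref{static}) it has $R'<124$ and $-1.3<G_Q'(0)<0$.

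\begin{table}[h]
\caption{Values of Eq.~(\ref{four}), obtained by substituting $\chi_1=0.4425$ and $\chi_2=0.7372$ in Eq.~(\ref{elem}). Only their signs are used.}\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\rho$ & 3 & 6 & 8 & 11\\ \hline
$cG_C/F_1$ at $Q_1^2$ & $+0.69$ & $+0.16$ & $-0.11$ & $-0.20$\\
$cG_M/F_1$ at $Q_2^2$ & $+0.70$ & $-0.18$ & $-0.12$ & $+0.11$\\ \hline
\end{tabular}
\end{table}

Let $y$ be the point (\ref{target}), with components numbered in that order, and suppose that $\ell\cdot y\ge H(\ell)$. By (b) it suffices to show that $\ell=0$.

As $\rho\to\infty$, the first two observables behave as $\rho^2(1,x)$ with $x=(2\sqrt2X_+-B_+)/5$, and the other three are $O(\rho)$. On the set (\ref{ball}), $x$ fills the interval $[-\frac25,\frac15]$. Since $H(\ell)$ is finite, $\ell_1+x\ell_2\le0$ on this interval.

The difference $y-y'$ is a positive multiple of $(1,x_0,0,0,0)$, where $0<x_0<27.2/231<\frac15$. Also $\ell\cdot y'\le H(\ell)\le\ell\cdot y$, so $\ell_1+x_0\ell_2\ge0$. As $x_0$ is an interior point of the interval, $\ell_1=\ell_2=0$.

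It follows that $\ell_4G_C(Q_1^2)+\ell_5G_M(Q_2^2)\le0$ at all four points of Table~\ref{tab}. They occupy all four quadrants, so $\ell_4=\ell_5=0$. Finally, a small change of $Y_-$ moves $G_M(0)$ in either direction, so $\ell_3=0$. This completes the proof.

This is an existence statement. The vertex is not derived from a nucleon--nucleon interaction, and it may have large lower components and high momenta. The form factors away from the five conditions, including any further zeros, are not controlled. The statement does show that the features taken as evidence for two--body operators in Ref.~\cite{DFGL}, and left unexplained in Ref.~\cite{LD}, cannot by themselves require such operators in the spectator framework.

\section{Conclusions}

We have reduced the covariant spectator current of the deuteron to the single integrals (\ref{main}). They hold for every vertex and every spacelike momentum transfer, and their kernels are elementary. The static moments and the radius are given to all orders in the nucleon velocity by Eq.~(\ref{static}).

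The diagonal form turns the need for two--body operators into a property of the data and the nucleon form factors. The inequalities (\ref{ineq}) are necessary for a one--body description and, when strict, sufficient. With a pure $\gamma^\mu$ vertex, the radius and the quadrupole moment require a two--body operator for every correlation function. With the general vertex they do not, even when the magnetic moment and both zeros are imposed as well.

These conclusions refer to the one--body current (\ref{current}); other forms of relativistic dynamics divide the current differently. Whether the complete set of measured form factors satisfies Eq.~(\ref{ineq}) is left open here. Equation~(\ref{dist}) reduces that question to a finite--dimensional convex problem.

\begin{thebibliography}{99}

\bibitem{reviews} M.~Gar\c con and J.~W.~Van Orden, Adv.\ Nucl.\ Phys.\ {\bf 26}, 293 (2001); R.~Gilman and F.~Gross, J.\ Phys.\ G {\bf 28}, R37 (2002).

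\bibitem{DFGL} Y.~Dong, A.~Faessler, T.~Gutsche and V.~E.~Lyubovitskij, Phys.\ Rev.\ C {\bf 78}, 035205 (2008), arXiv:0806.3679.

\bibitem{LD} C.~Liang and Y.~Dong, arXiv:1502.05141.

\bibitem{Gross} F.~Gross, Phys.\ Rev.\ C {\bf 101}, 024001 (2020), arXiv:1908.09421.

\bibitem{Filin} A.~A.~Filin, D.~M\"oller, V.~Baru, E.~Epelbaum, H.~Krebs and P.~Reinert, Phys.\ Rev.\ C {\bf 103}, 024313 (2021), arXiv:2009.08911.

\bibitem{Khokhlov} N.~A.~Khokhlov, arXiv:1612.08172.

\bibitem{Polyzou} W.~N.~Polyzou, Phys.\ Rev.\ C {\bf 82}, 014002 (2010).

\bibitem{ACG} R.~G.~Arnold, C.~E.~Carlson and F.~Gross, Phys.\ Rev.\ C {\bf 21}, 1426 (1980).

\bibitem{Shapiro} I.~S.~Shapiro, Sov.\ Phys.\ Dokl.\ {\bf 1}, 91 (1956); Chou Kuang-Chao and L.~G.~Zastavenko, Sov.\ Phys.\ JETP {\bf 8}, 990 (1959); S.~Shch.~Mavrodiev and N.~B.~Skachkov, Theor.\ Math.\ Phys.\ {\bf 23}, 328 (1975).

\bibitem{KMS} V.~G.~Kadyshevsky, R.~M.~Mir-Kasimov and N.~B.~Skachkov, Nuovo Cimento A {\bf 55}, 233 (1968); N.~B.~Skachkov and I.~L.~Solovtsov, Theor.\ Math.\ Phys.\ {\bf 43}, 494 (1980).

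\bibitem{LOR} A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal, Phys.\ Rev.\ D {\bf 80}, 054006 (2009); Phys.\ Rev.\ D {\bf 90}, 114016 (2014).

\bibitem{Klarsfeld} S.~Klarsfeld, J.~Martorell and D.~W.~L.~Sprung, J.\ Phys.\ G {\bf 10}, 165 (1984).

\bibitem{BC} R.~Blankenbecler and L.~F.~Cook, Phys.\ Rev.\ {\bf 119}, 1745 (1960); W.~W.~Buck and F.~Gross, Phys.\ Rev.\ D {\bf 20}, 2361 (1979).

\bibitem{Naimark} M.~A.~Naimark, {\it Linear Representations of the Lorentz Group} (Pergamon, Oxford, 1964); W.~R\"uhl, {\it The Lorentz Group and Harmonic Analysis} (Benjamin, New York, 1970).

\bibitem{KS} S.~Karlin and W.~J.~Studden, {\it Tchebycheff Systems} (Interscience, New York, 1966).

\bibitem{radii} U.~D.~Jentschura {\it et al.}, Phys.\ Rev.\ A {\bf 83}, 042505 (2011); S.~Navas {\it et al.} (Particle Data Group), Phys.\ Rev.\ D {\bf 110}, 030001 (2024).

\end{thebibliography}
\end{document}
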